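\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{LEMMA}{Lemma}[section]
\newtheorem{COROLLARY}{Corollary}[section]
\newenvironment{PROOF}{\par\noindent\textbf{Proof.}}{\ \rule[-1pt]{4pt}{8pt}\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Me}{\mathcal{M}_\varepsilon}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\begin{center}
{\large\textbf{THE BEST ATTAINABLE ACCURACY OF THE}}\\[1ex]
{\large\textbf{COMPUTATIONAL SINGULAR PERTURBATION METHOD}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\noindent\textbf{Abstract.}
Zagaris, Kaper, and Kaper proved that, for each fixed $q$, the $q$th iterate of the Computational Singular Perturbation (CSP) method approximates the slow manifold and the tangent spaces of the fast fibers with error $\cO(\eps^{q+1})$. For analytic systems, we give estimates that are uniform in $q$. With one fast variable, the method is exponentially accurate. With two or more, it need not be. If $\kappa>1$ is the largest ratio of the moduli of two fast eigenvalues, the error can be reduced to $\exp(-(1+o(1))\log^2(1/\eps)/\log\kappa)$, and an explicit system shows that no number of iterations does better. We then show that restricting the basis to the current manifold before differentiating it restores exponential accuracy in all dimensions. The error becomes $\cO(e^{-r/\eps})$ for every $r$ below a distance $R$ measured along the complex orbits of the reduced flow, and the exponent $R$ is optimal.
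\end{small}

\section{Introduction}

Reduction methods replace a large system of kinetics equations by a smaller one that governs its long-term behavior. The Computational Singular Perturbation (CSP) method of Lam and Goussis~\cite{L,LG} does so by repeatedly refining a point-dependent basis, in order to uncouple the fast and slow components of the vector field. It returns a manifold, which approximates the slow manifold, and a family of linear spaces, which approximate the tangent spaces of the fast fibers.

For fast--slow systems with small parameter $\eps$, Zagaris, Kaper, and Kaper proved that the error after $q$ refinements is $\cO(\eps^{q+1})$, first for the manifold \cite[Theorem~3.1]{ZKK1} and then for the fibers \cite[Theorem~3.2]{ZKK2}. The geometry of the iteration was developed in~\cite{ZKK3,KKZ}, and Lizarraga and Wechselberger~\cite{LW} adapted it to systems in nonstandard form. These accuracy results concern fixed $q$ as $\eps\downarrow0$. They do not tell how many refinements are useful at a given $\eps$, or how small the error can be made.

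More is known about other methods when the system is analytic. Neishtadt~\cite{N} constructed manifolds that are invariant up to $\cO(e^{-\gamma/\eps})$ for some $\gamma>0$, and Kristiansen and Wulff~\cite{KW} obtained this accuracy for the iteration of Fraser and Roussel~\cite{Fr}. Kristiansen, Br{\o}ns, and Starke~\cite{KBS} extended that iteration to the tangent spaces of the fibers, again with an exponential estimate. These results suggest two questions. Is the CSP method exponentially accurate as well? And what is the best exponent?

In this paper, we answer the first question. The answer is yes for one fast variable and no in general. The error is governed by the spread $\kappa$ of the fast eigenvalues, and it behaves like $\kappa^{q^2/4}\eps^{q+1}$ in the worst case. We prove matching upper and lower bounds. The loss is caused by derivatives of the basis transverse to the slow manifold. For a restricted algorithm, which never takes such derivatives, we answer the second question: we identify an exponent and show that it cannot be improved.

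Some ingredients have precedents. Cauchy estimates on shrinking domains are the standard tool of~\cite{N,KW,KBS}. The restricted algorithm is close in spirit to the schemes of Goussis and Valorani~\cite{GV} and of~\cite{KBS}; what we add is the sharp error bound. For linear two-level quantum systems, the role of complex singularities in the optimal truncation of adiabatic iterations and expansions is known from the work of Berry~\cite{B} and of Betz and Teufel~\cite{BT}.

Section~\ref{s-fs} contains the hypotheses, and Section~\ref{s-csp} the algorithms and the statements of the results. The restricted algorithm is analyzed first, in Section~\ref{s-res}, because it supplies a reference manifold for the analysis of the CSP method in Section~\ref{s-main}. Section~\ref{s-ex} gives the lower bounds and an application to enzyme kinetics. Section~\ref{s-disc} lists what remains open.

\section{Slow Manifolds and Fast Fibers}\label{s-fs}

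Consider the system
\begin{equation}\label{sys}
 y'=\eps g_1(y,z,\eps),\qquad z'=g_2(y,z,\eps),
\end{equation}
with $y\in\R^m$ and $z\in\R^n$, and let $g$ be the column vector $(\eps g_1,g_2)$. Let $\Omega\subset\mathbf{C}^m$ be bounded and open. We assume throughout that $h_0$ is holomorphic near $\overline\Omega$, that $g_1$ and $g_2$ are holomorphic near $\{(y,h_0(y),0):y\in\overline\Omega\}$, that these functions are real for real arguments, and that $g_2(y,h_0(y),0)=0$. Put
\[
 G(y)=g_1(y,h_0(y),0),\qquad H(y)=D_zg_2(y,h_0(y),0).
\]
We assume that $H$ is invertible on $\overline\Omega$ and that its eigenvalues have negative real parts at the real points of $\overline\Omega$. Errors will be measured on a compact set $K\subset\Omega\cap\R^m$, which may be a single point. A real-analytic system satisfying the hypotheses of~\cite{ZKK2} satisfies ours, with $\Omega$ a thin complex neighborhood of $K$.

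Norms are Euclidean or the associated operator norms. The letters $C$ and $\gamma$ denote large and small positive constants. These, and the constants implied by $\cO$, are independent of $\eps$, of the point, and of the iteration index.

We use the following facts from Fenichel's theory~\cite{F,J}. For small $\eps$, there is a locally invariant slow manifold $\Me$, the graph of a $C^1$ function $h_\eps=h_0+\cO(\eps)$ over $\Omega\cap\R^m$. The tangent space of the fast fiber at $(y,h_\eps(y))$ is $\{(X_\eps(y)v,v):v\in\R^n\}$, where the $m\times n$ matrix $X_\eps$ is $\cO(\eps)$. These spaces are invariant under the linearized flow. Thus, along solutions on $\Me$, the slope $X_\eps$ satisfies
\begin{equation}\label{ric}
 X'=\cR(X):=\eps D_zg_1+\eps (D_yg_1)X-X\bigl(D_zg_2+(D_yg_2)X\bigr).
\end{equation}
The objects $h_\eps$ and $X_\eps$ are not unique. Our upper bounds hold for every choice with these properties.

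Two quantities control the results. The first is the \emph{spread},
\[
 \kappa=\max\{|\lambda/\lambda'| : \lambda,\lambda'\mbox{ eigenvalues of }H(y),\ y\in K\}.
\]
For the second, fix a positive continuous function $\ell$ on $\overline\Omega$ such that every eigenvalue $\lambda$ of $H(y)$ satisfies
\[
 \ell(y)\le|\lambda|\quad(y\in\overline\Omega),\qquad
 \ell(y)\le-\mathrm{Re}\,\lambda\quad(y\in\overline\Omega\cap\R^m).
\]
If the eigenvalues are real at real points, as for $n=1$, one can take $\ell=\min|\lambda|$. Let $R_K\in(0,\infty]$ be the infimum of the durations of Lipschitz curves $Y$ in $\overline\Omega$ that lead from $K$ to $\partial\Omega$ and satisfy
\begin{equation}\label{curve}
 dY/ds=\xi(s)\,G(Y)/\ell(Y),\qquad \xi(s)\in\mathbf{C},\quad|\xi(s)|\le1 .
\end{equation}
In other words, $R_K$ is the distance from $K$ to $\partial\Omega$ along the complex orbits of the reduced equation $dy/d\tau=G(y)$, in the metric $\ell\,|d\tau|$.

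The next lemma converts defects into errors. It is proved in the appendix.

\begin{LEMMA}\label{l-stab}
Fix $\eta\in(0,1)$ and let $\eps$ be small. Let $(y(t),h_\eps(y(t)))$ be a solution on $\Me$, put $s(t)=\int_0^t\ell(y(t'))\,dt'$, and let $0<T\le C/\eps$.

{\rm(a)} Let $e(t)=\cO(\eps)$ be piecewise $C^1$ on $[-T,0]$, and suppose that $e'=(H(y(t))+\cO(\eps))e+\varrho$ between its jumps. Then
\[
 |e(0)|\le C\eps e^{-(1-\eta)|s(-T)|}+C\int e^{-(1-\eta)|s|}\,d\nu ,
\]
where $\nu$ is the sum of $|\varrho|\,dt$ and of point masses equal to the sizes of the jumps.

{\rm(b)} Let $X(t)=\cO(\eps)$ be piecewise $C^1$ on $[0,T]$, and suppose that $X'=\cR(X)+\varrho$ between its jumps. Then $|X(0)-X_\eps(y(0))|$ satisfies the same bound, with $s(T)$ in place of $s(-T)$.
\end{LEMMA}

\section{The CSP Method}\label{s-csp}

\subsection{The CSP Algorithm}

We follow \cite[Section~3]{ZKK2}. The algorithm produces matrices $A^{(j)}=(A^{(j)}_1,A^{(j)}_2)$, where $A_1^{(j)}$ has $n$ columns, and their inverses $B_{(j)}$, whose first $n$ and last $m$ rows are denoted by $B^1_{(j)}$ and $B^2_{(j)}$. The initial matrix is constant, and the columns of $A_1^{(0)}$ span $\{0\}\times\R^n$. After a constant linear change of variables, which preserves the form of~\eqref{sys}, we may assume that
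\[
 A^{(0)}=\begin{pmatrix}0&I_m\\ I_n&0\end{pmatrix}.
\]
Let $\cD=g\cdot\nabla$ denote differentiation along the flow. One forms
\begin{equation}\label{Lam}
 \Lambda_{(j)}=B_{(j)}\bigl((Dg)A^{(j)}-\cD A^{(j)}\bigr)
 =\begin{pmatrix}a_j&b_j\\ c_j&d_j\end{pmatrix},
\end{equation}
where $a_j$ is $n\times n$, sets $U_j=a_j^{-1}b_j$ and $L_j=c_ja_j^{-1}$, and updates the basis,
\begin{equation}\label{upd}
 A^{(j+1)}=A^{(j)}\begin{pmatrix}I&-U_j\\0&I\end{pmatrix}
 \begin{pmatrix}I&0\\ L_j&I\end{pmatrix}.
\end{equation}
The CSP manifold of order $q$ is the graph of $\psi_q$. Here $z=\psi_0(y)$ solves $g_2=0$ and, for $q\ge1$, $z=\psi_q(y)$ is the solution near $h_0(y)$ of
\begin{equation}\label{cond}
 B^1_{(q)}(y,\psi_{q-1}(y))\,g(y,z)=0 .
\end{equation}
(We suppress the argument $\eps$.) The CSP fiber of order $q$ is the column space of $A_1^{(q)}(y,\psi_q(y))$. If $A_{11}^{(q)}$ and $A_{21}^{(q)}$ are the first $m$ and last $n$ rows of $A_1^{(q)}$, its slope is $X_q=A_{11}^{(q)}(A_{21}^{(q)})^{-1}$. The errors are
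\[
 E_q^{\mathcal M}=\max_{y\in K}|\psi_q(y)-h_\eps(y)|,\qquad
 E_q^{\mathcal F}=\max_{y\in K}|X_q(y,\psi_q(y))-X_\eps(y)|,
\]
and $E_q=E_q^{\mathcal M}+E_q^{\mathcal F}$.

\subsection{Approximation of the Slow Manifold and the Fast Fibers}

The theorems of \cite{ZKK1,ZKK2} state that $E_q=\cO_q(\eps^{q+1})$. Our first result gives the dependence on $q$.

\begin{THEOREM}\label{t-up}
Let $k>\kappa$. If $H(y)$ is a multiple of the identity for all $y$, in particular if $n=1$, the value $k=1$ is also allowed. There are $C,\gamma>0$ with the following properties.

{\rm(a)} If $(q+1)\,\eps\,k^{q/2}\le\gamma$, the CSP manifold and fibers of order $q$ are defined over $K$, and
\[
 E_q\le C^{q+1}\,q!\,k^{q^2/4}\,\eps^{q+1}.
\]

{\rm(b)} If $(q+1)\eps\le\gamma$, the basis evaluated on $\Me$ itself satisfies
\[
 |X_q(y,h_\eps(y))-X_\eps(y)|\le C^{q+1}\,q!\,\eps^{q+1},\qquad y\in K.
\]
\end{THEOREM}

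The factor $k^{q^2/4}$ in (a) cannot be removed.

\begin{THEOREM}\label{t-low}
For each $\kappa>1$ there is a system~\eqref{sys} with entire right member, with $m=3$, $n=2$, and fast eigenvalues $-1$ and $-\kappa$, and there is a $\gamma>0$, such that on $K=[0,1]^3$
\[
 E_q^{\mathcal M}\ge\gamma^{q+1}\kappa^{q^2/4}\eps^{q+1},\qquad
 E_q^{\mathcal F}\ge\gamma^{q+1}\kappa^{q^2/4}\eps^{q+2}
\]
for all $q\ge0$ and all $0<\eps\le\gamma$.
\end{THEOREM}

\begin{COROLLARY}\label{c-best}
If $n=1$, then $\min_qE_q\le e^{-\gamma/\eps}$ for small $\eps$. If $\kappa>1$, then
\[
 \min_qE_q\le\exp\Bigl(-(1+o(1))\frac{\log^2(1/\eps)}{\log\kappa}\Bigr),\qquad\eps\downarrow0 .
\]
For the system of Theorem~\ref{t-low}, equality holds in this formula, for each of $E_q^{\mathcal M}$ and $E_q^{\mathcal F}$.
\end{COROLLARY}

\begin{PROOF}
For $n=1$, take $k=1$ and $q=\lfloor\gamma'/\eps\rfloor$ with $\gamma'$ small. For $\kappa>1$, take $k'>k>\kappa$ and $q=\lfloor2\log(1/\eps)/\log k'\rfloor$. Theorem~\ref{t-up}(a) applies for small $\eps$ and gives $\log E_q\le-(1+o(1))\log^2(1/\eps)/\log k'$. Now let $k'\downarrow\kappa$. The logarithms of the bounds in Theorem~\ref{t-low} are quadratic in $q$, with minimum $-\log^2(1/\eps)/\log\kappa+\cO(\log(1/\eps))$.
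\end{PROOF}

\noindent\textbf{Remark 3.1.}
In Theorem~\ref{t-low}, the errors tend to infinity with $q$ for every fixed $\eps$. The convergence as $q\to\infty$ mentioned after \cite[Theorem~3.2]{ZKK2} must therefore be understood order by order in $\eps$.

\subsection{The Restricted CSP Algorithm}

By Theorem~\ref{t-up}(b), the basis becomes exponentially accurate on $\Me$. The loss comes from its dependence on $z$, which can be eliminated. In the \emph{restricted} algorithm, $A^{(j)}$ and $B_{(j)}$ are functions of $y$ alone. One starts with the same $A^{(0)}$ and $\psi_0$. In Eq.~\eqref{Lam}, one evaluates $Dg$ and $\cD=\eps g_1\cdot\nabla_y$ at $z=\psi_j(y)$. One then updates by Eq.~\eqref{upd} and finds $z=\psi_{j+1}(y)$ from $B^1_{(j+1)}(y)g(y,z)=0$. The only change is that the manifold is substituted before the next differentiation. We denote the resulting errors by $\widetilde E_q=\widetilde E^{\mathcal M}_q+\widetilde E^{\mathcal F}_q$.

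\begin{THEOREM}\label{t-res}
Let $m$ and $n$ be arbitrary and $0<r<R_K$. There is a $C$ such that, for all small $\eps$,
\begin{equation}\label{resbd}
 \widetilde E_q\le C\,q!\,r^{-q}\,\eps^{q+1},\qquad 0\le q\le r/\eps .
\end{equation}
In particular, $\widetilde E_q\le Ce^{-r/\eps}$ for $q=\lfloor r/\eps\rfloor$. The exponent is optimal: for every $\vartheta>1$, there is a system with $n=1$ and $R_K<\infty$ for which $\inf_q\widetilde E_q^{\mathcal F}\ge e^{-\vartheta R_K/\eps}$ for all small $\eps$.
\end{THEOREM}

\subsection{Identities Common to Both Algorithms}

We drop the index $j$ and mark updated quantities by $+$. Under a change of basis $A\mapsto AP$, the matrix $\Lambda$ becomes $P^{-1}\Lambda P-P^{-1}\cD P$. Applying this to the two factors in Eq.~\eqref{upd}, with $Dg$ and $\cD$ held fixed, gives
\begin{equation}\label{blocks}
\begin{aligned}
 b^+&=\cD U+U(d-cU),&\qquad a^+&=a+Uc+b^+L,\\
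 c^+&=-\cD L+d^+L-LUc,& d^+&=d-cU-Lb^+ .
\end{aligned}
\end{equation}
The initial blocks are $a_0=D_zg_2$, $b_0=D_yg_2$, $c_0=\eps D_zg_1$, $d_0=\eps D_yg_1$. Also,
\begin{equation}\label{AB}
 A_2^+=A_2-A_1U,\qquad A_1^+=A_1+A_2^+L,\qquad B^1_+=B^1+UB^2 .
\end{equation}
Since $\Lambda B=\cD B+B\,Dg$, we have
\begin{equation}\label{Bid}
 \cD B^1+B^1Dg=aB^1+bB^2=aB^1_+ .
\end{equation}
Multiplying $(Dg)A_1-\cD A_1=A_1a+A_2c$ on the left by $(I,-X)$, which annihilates $A_1$, we find
\begin{equation}\label{Xid}
 \cR(X)-\cD X=(I,-X)\,A_2\,c\,A_{21}^{-1}.
\end{equation}

Suppose that $\sum_{i<j}(|U_i|+|L_i|/\eps)$ is bounded. Omitting the factors that contain $L_i$ then changes the product of the updates, and its inverse, by $\cO(\eps)$. Hence, with $P_j=-\sum_{i<j}U_i=\cO(1)$,
\begin{equation}\label{form}
 A^{(j)}=\begin{pmatrix}0&I\\ I&P_j\end{pmatrix}+\cO(\eps),\qquad
 B_{(j)}=\begin{pmatrix}-P_j&I\\ I&0\end{pmatrix}+\cO(\eps).
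\end{equation}
In particular, $X_j=\cO(\eps)$. For a fixed matrix $B^1$ of this form, $B^1g(y,z)=g_2(y,z,0)+\cO(\eps)$. By the implicit function theorem, the equation $B^1g=0$ has a unique solution near $h_0(y)$. It equals $h_0+\cO(\eps)$ and depends holomorphically on $y$ and $B^1$. Within $\cO(\eps)$ of $h_0$, we have $g=\cO(\eps)$ and $B^1D_zg=H+\cO(\eps)$.

Finally, Schur's triangular form shows that, for $n\times n$ matrices $M$ in a bounded set,
\begin{equation}\label{schur}
 |M^N|\le CN^{n-1}\quad(N\ge1)\qquad\mbox{if the spectral radius of $M$ is at most }1.
\end{equation}

\section{Proof of Theorem~\ref{t-res}}\label{s-res}

In this section, all iterates are those of the restricted algorithm. A separate Cauchy estimate at each iteration would lose a factor $e$ in the exponent. We avoid this loss by treating a long, fixed block of iterations at once. Optimality is proved in Section~\ref{ss-one}.

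\subsection{The Domains}

Fix $\eta\in(0,1)$. Call a Lipschitz curve in $\overline\Omega$ an \emph{$\eta$-curve} if its velocity is, almost everywhere, within $\eta$ of a velocity allowed in Eq.~\eqref{curve}. Let $R_\eta(y)$ be the infimum of the durations of $\eta$-curves from $y$ to $\partial\Omega$. This function is positive, continuous, and bounded on $\Omega$, and along an $\eta$-curve it decreases at most at unit rate.

If $r<R_K$, then $R_\eta>r$ on $K$ for small $\eta$. Otherwise there would be $\eta$-curves from $K$ to $\partial\Omega$, with $\eta\to0$, of duration at most $r+o(1)$. Along a subsequence, the curves converge uniformly and their controls $\xi$ converge weakly. The limit satisfies Eq.~\eqref{curve} and has duration at most $r$, a contradiction.

For $\sigma\ge\eps$, put $\Omega_j=\{y\in\Omega:R_\eta(y)>j\sigma\}$. The ball of radius $\eta\sigma$ about a point of $\Omega_{j+1}$ lies in $\Omega_j$. Thus, for holomorphic $F$,
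\begin{equation}\label{cau}
 \sup_{\Omega_{j+1}}|DF|\le(\eta\sigma)^{-1}\sup_{\Omega_j}|F| .
\end{equation}
Since $G/\ell$ is uniformly continuous, short segments from $y$ with velocity $\xi G(y)/\ell(y)$, $|\xi|\le1$, are $\eta$-curves. Hence, if $N\sigma$ is small,
\begin{equation}\label{disc}
 y+\xi G(y)\in\Omega_j\qquad\mbox{for } y\in\Omega_{j+N},\ \xi\in\mathbf{C},\ |\xi|\le N\sigma/\ell(y).
\end{equation}

\subsection{Decay of the Off-Diagonal Blocks}

\begin{LEMMA}\label{l-decay}
There are $C,\sigma_0>0$, depending on $\eta$, such that the following holds for $0<\eps\le\sigma\le\sigma_0$ and $j\ge0$. The functions $\Lambda_{(j)}$, $A^{(j+1)}$, and $\psi_{j+1}$ are holomorphic on $\Omega_j$, Eq.~\eqref{form} holds there, and
\begin{equation}\label{decay}
 w_j:=\sup_{\Omega_j}\max(|b_j|,|c_j|/\eps)\le C(\eps/\sigma)^je^{-(1-\eta)j}.
\end{equation}
On $\Omega_j$, the derivatives $D\psi_j$ and $DX_j$ are $\cO(1)$, and the invariance defect $\varrho_j=g_2(y,\psi_j)-\eps(D\psi_j)g_1(y,\psi_j)$ and the increments satisfy
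\begin{equation}\label{incr}
 |\varrho_j|+|\psi_{j+1}-\psi_j|+|X_{j+1}-X_j|\le C\eps w_j .
\end{equation}
\end{LEMMA}

\begin{PROOF}
We use induction, with the hypothesis
\begin{equation}\label{hyp}
 \sum_{i\le j}w_i\le W,\qquad |a_i^{-1}|\le2\sup_\Omega|H^{-1}|,\quad|d_i|\le1\quad\mbox{on }\Omega_i\ \ (i\le j).
\end{equation}
The number $W$ is chosen in Step~3. Until then, the implied constants may depend on $W$.

\smallskip\noindent\textbf{Step 1.} We analyze one iteration.
By~\eqref{hyp}, the matrix $A^{(j+1)}$ has the form~\eqref{form} on $\Omega_j$, so $\psi_{j+1}=h_0+\cO(\eps)$ exists there. By Eq.~\eqref{AB},
\[
 B^1_{(j+1)}g(y,\psi_j)=U_jB^2_{(j)}g(y,\psi_j)=\cO(\eps w_j),
\]
and $A_1^{(j+1)}-A_1^{(j)}=\cO(\eps w_j)$. This gives the bounds on the increments in~\eqref{incr}. Applying~\eqref{cau} to $\psi_{j+1}-h_0$ and $X_{j+1}$ bounds their derivatives on $\Omega_{j+1}$.

The matrix $\Lambda_{(j+1)}$ is obtained from Eq.~\eqref{blocks} by replacing $\psi_j$ with $\psi_{j+1}$ in $Dg$ and $\cD$. By~\eqref{cau}, on $\Omega_{j+1}$ this replacement changes $a$ and $b$ by $\cO(\eps w_j)$, and $c$ and $d$ by $\cO(\eps^2w_j)$. The additional factor $\eps$ is present because $B^2=(\cO(1),\cO(\eps))$, the first $m$ rows of $Dg$ contain a factor $\eps$, and the first $m$ rows of $A^{(j+1)}$ are constant up to $\cO(\eps)$.

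Equations \eqref{blocks} and \eqref{cau} give $b^+=\cO(w_j)$. It follows that $a_{j+1}-a_j$ and $d_{j+1}-d_j$ are $\cO(\eps w_j)$. By summation,
\[
 a_i=H+\cO(\eps),\qquad d_i=\cO(\eps),\qquad i\le j+1 .
\]
For small $\eps$, this reproduces the last two conditions in~\eqref{hyp}. Now $U_j=H^{-1}b_j+\cO(\eps w_j)$, $L_j=c_jH^{-1}+\cO(\eps^2w_j)$, and $\cD=\eps(G+\cO(\eps))\cdot\nabla$. Using Eqs.~\eqref{blocks} and~\eqref{cau} again, we obtain on $\Omega_{j+1}$
\begin{equation}\label{lin}
\begin{aligned}
 b_{j+1}&=\eps H^{-1}(G\cdot\nabla b_j)+\cO(\eps w_j),\\
 c_{j+1}&=-\eps(G\cdot\nabla c_j)H^{-1}+\cO(\eps^2w_j).
\end{aligned}
\end{equation}

\smallskip\noindent\textbf{Step 2.} We analyze a block of $N$ iterations.
Put $v_j=(\sigma/\eps)^j(b_j,c_j/\eps)$ and $\hat w_j=(\sigma/\eps)^jw_j$. Equation~\eqref{lin} becomes
\[
 v_{j+1}=\sigma\cT v_j+\cO(\sigma\hat w_j),\qquad
 \cT(b,c)=\bigl(H^{-1}(G\cdot\nabla b),\,-(G\cdot\nabla c)H^{-1}\bigr).
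\]
By~\eqref{cau}, the operator $\sigma\cT$ has norm at most some $C_0$, independent of $W$, from $\Omega_j$ to $\Omega_{j+1}$. For small $\sigma$, therefore, $\hat w_{j+1}\le(C_0+1)\hat w_j$. Moreover, as long as~\eqref{hyp} holds through index $j+N-1$,
\[
 v_{j+N}=(\sigma\cT)^Nv_j+\cO_N(\sigma\hat w_j)\qquad\mbox{on }\Omega_{j+N}.
\]
Expand $(\sigma\cT)^N$ by the product rule. A term in which some derivative falls on $G$ or $H^{-1}$ contains at most $N-1$ derivatives of $v_j$, so it is $\cO_N(\sigma\hat w_j)$. The remaining term is
\[
 \sigma^N\frac{d^N}{d\xi^N}v_j(y+\xi G(y))\Big|_{\xi=0},
\]
with its components multiplied on the left or right by $\pm H(y)^{-N}$. Cauchy's estimate on the disc~\eqref{disc} bounds it by $|(\ell H^{-1})^N|\,N!\,N^{-N}\hat w_j$. By~\eqref{schur},
\[
 \hat w_{j+N}\le\bigl(C_1N^{n-1}N!\,N^{-N}+\cO_N(\sigma)\bigr)\hat w_j ,
\]
where $C_1$ is independent of $N$ and $W$.

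\smallskip\noindent\textbf{Step 3.} We choose the constants.
By Stirling's formula, we can fix $N$ such that $C_1N^{n-1}N!\,N^{-N}\le\frac12e^{-(1-\eta)N}$. Let $\bar w$ be a bound for $w_0$, and put
\[
 C_*=(e(C_0+1))^N\bar w,\qquad W=C_*/(1-e^{-(1-\eta)}).
\]
For $\sigma_0$ small, Step~2 gives $\hat w_i\le C_*e^{-(1-\eta)i}$ for all $i\le j+1$. Since $w_i\le\hat w_i$, the induction closes and \eqref{decay} follows.

\smallskip\noindent\textbf{Step 4.} We estimate $\varrho_j$.
Apply $\cD$ to the identity $B^1_{(j)}g(y,\psi_j)=0$. Since $\cD(y,\psi_j)=g-(0,\varrho_j)$, Eq.~\eqref{Bid} yields
\[
 B^1_{(j)}(D_zg)\varrho_j=(\cD B^1_{(j)}+B^1_{(j)}Dg)g=b_jB^2_{(j)}g .
\]
The matrix on the left is $H+\cO(\eps)$, and the right member is $\cO(\eps w_j)$.
\end{PROOF}

\subsection{Comparison with the Invariant Objects}

\begin{LEMMA}\label{l-comp}
Let $\sigma=\eps$ be small. For every $Q\ge0$, at the real points of $\Omega_{Q+2}$,
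\[
 |\psi_Q-h_\eps|+|X_Q-X_\eps|\le Ce^{-(1-\eta)Q}.
\]
\end{LEMMA}

\begin{PROOF}
Start a solution on $\Me$ at a real point $y(0)\in\Omega_{Q+1}$. Parametrized by $\eps|s|$, its projection has velocity $\pm G/\ell+\cO(\eps)$, so it is an $\eta$-curve in either time direction. Hence $y\in\Omega_{Q-i}$ while $i\le|s|\le i+1$, for $i=0,\dots,Q$.

Going backward in time, put $e=h_\eps(y)-\psi_{Q-i}(y)$ on the $i$th of these intervals. Since $D\psi_{Q-i}=\cO(1)$, we have $e'=(H+\cO(\eps))e+\varrho_{Q-i}$. By Lemma~\ref{l-decay}, the measure $\nu$ of Lemma~\ref{l-stab} gives this interval mass $\cO(\eps e^{-(1-\eta)(Q-i)})$. Therefore
\[
 |e(0)|\le C\eps(Q+1)e^{-(1-\eta)Q}.
\]
Since $R_\eta$ is bounded, so is $\eps(Q+1)$. This proves the bound on $\psi_Q-h_\eps$, even on $\Omega_{Q+1}$.

Now let $y(0)\in\Omega_{Q+2}$. Going forward in time, use $X_j(y)$ with $j=Q-i$ on the $i$th interval, where $y\in\Omega_{j+1}$. By Eq.~\eqref{Xid}, and because $X_j=\cO(\eps)$ and $DX_j=\cO(1)$, its defect in Eq.~\eqref{ric} is
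\[
 \cO(|c_j|+\eps|\psi_j-h_\eps|)=\cO(\eps e^{-(1-\eta)j}).
\]
The jumps satisfy the same bound, and Lemma~\ref{l-stab}(b) completes the proof.
\end{PROOF}

We can now prove~\eqref{resbd}. Choose $r<r_1<r_2<R_K$, and choose $\eta$ so small that $R_\eta>r_2$ on $K$, $(1-\eta)r_1>r$, and $r_3:=e^{-\eta}r_2>r_1$. Let $Q=\lfloor r_1/\eps\rfloor$. Lemma~\ref{l-comp} and the inequality $e^{-1/x}\le q!\,x^q$ give
\[
 \widetilde E_Q\le C\eps e^{-r/\eps}\le Cq!\,r^{-q}\eps^{q+1}\qquad\mbox{for every }q.
\]
For $j<Q$, apply Lemma~\ref{l-decay} with $\sigma=\min(\sigma_0,r_2/j)$, so that $K\subset\Omega_j$. The iterates themselves do not depend on $\sigma$. Since $(j/e)^j\le j!$, we obtain
\[
 |\psi_{j+1}-\psi_j|+|X_{j+1}-X_j|\le Cj!\,r_3^{-j}\eps^{j+1}\qquad\mbox{on }K.
\]
The ratio of consecutive bounds is at most $r_1/r_3<1$. Summation over $q\le j<Q$ proves~\eqref{resbd}. The estimate for $q=\lfloor r/\eps\rfloor$ follows from Stirling's formula.

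\section{Proof of Theorem~\ref{t-up}}\label{s-main}

We return to the original CSP algorithm. We first bound the iterates in thin tubes about an almost invariant graph. We then estimate their derivative transverse to the graph, which determines how the error propagates from $\psi_{q-1}$ to $\psi_q$.

\subsection{Estimates in Thin Tubes}

Let $K_\delta$ be the complex $\delta$-neighborhood of $K$. By~\eqref{schur} and the continuity of the spectrum, we can fix $\delta$ so small that $\overline{K_{4\delta}}\subset\Omega$ and
\begin{equation}\label{conj}
 |H^\alpha|\,|H^{-\alpha}|\le Ck^{|\alpha|}\qquad\mbox{on }K_{4\delta},\quad\alpha\in\mathbf{Z}.
\end{equation}
Let $\phi$ be the restricted iterate $\psi_Q$, with $Q$ the integer part of a small multiple of $1/\eps$, and let $\varrho$ be its invariance defect. By Lemmas~\ref{l-decay} and~\ref{l-comp}, on $K_{4\delta}$ we have $\phi=h_0+\cO(\eps)$, $D\phi=\cO(1)$, and
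\begin{equation}\label{ref}
 |\varrho|\le e^{-\gamma_1/\eps},\qquad|\phi-h_\eps|\le e^{-\gamma_1/\eps}\ \mbox{ at real points},
\end{equation}
for some $\gamma_1>0$. Since $x\log(1/x)\to0$ as $x\downarrow0$, for any fixed $\gamma_1$ we have
\begin{equation}\label{small}
 e^{-\gamma_1/\eps}<((q+1)\eps)^{q+2}\qquad\mbox{if }(q+1)\eps\le\gamma
\end{equation}
and $\gamma$ is small enough. We assume $(q+1)\eps\le\gamma$ from now on and decrease $\gamma$ when necessary.

In the coordinates $(y,\zeta)$, with $\zeta=z-\phi(y)$,
\[
 \cD=\eps g_1\cdot\nabla_y+g_\perp\cdot\nabla_\zeta,\qquad
 g_\perp=\varrho+(H+\cO(\eps))\zeta+\cO(|\zeta|^2).
\]
Let $f_j=B^1_{(j)}g$ be the vector of fast amplitudes. Since $\cD g=(Dg)g$, Eq.~\eqref{Bid} gives
\begin{equation}\label{frec}
 a_jf_{j+1}=\cD f_j,\qquad f_0=g_2 .
\end{equation}
This identity reflects the relation between the CSP method and the zero-derivative principle studied in~\cite{ZKK3}.

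\begin{LEMMA}\label{l-tube}
There are $C,\theta_0>0$ such that, for $(q+1)\eps\le\theta\le\theta_0$, the matrices $A^{(q)}$ and $\Lambda_{(q)}$ are holomorphic on the tube $\{y\in K_{3\delta},\ |\zeta|<\theta^{q+1}\}$. On this tube, Eq.~\eqref{form} holds, and
\[
 a_q=D_zg_2+\cO(\eps),\qquad|c_q|\le C\eps(C\theta)^q,\qquad|f_q|\le(C\theta)^{q+1}.
\]
\end{LEMMA}

\begin{PROOF}
For $0\le j\le q$, let $T_j=\{y\in K_{4\delta-j\delta/(q+1)},\ |\zeta|<\theta^{j+1}\}$. By \eqref{ref} and~\eqref{small}, $|g_\perp|\le C\theta^{j+2}$ on $T_{j+1}$. For $\theta_0\le1/2$, Cauchy's estimate therefore gives
\begin{equation}\label{cau2}
 \sup_{T_{j+1}}|\cD F|\le C\Bigl((q+1)\eps+\frac{\theta^{j+2}}{\theta^{j+1}}\Bigr)\sup_{T_j}|F|\le C\theta\sup_{T_j}|F| .
\end{equation}
Put $w_j=\sup_{T_j}\max(|b_j|,|c_j|/\eps)$, and let $\bar w$ be a constant that bounds $w_0$. Suppose that $w_i\le2^{-i}\bar w$, $|a_i^{-1}|\le2\sup_\Omega|H^{-1}|$, and $|d_i|\le1$ on $T_i$, for $i\le j$. By Eqs.~\eqref{blocks} and~\eqref{cau2}, the increments of $a_i$ and $d_i$ are $\cO(\eps w_i)$. Hence
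\[
 a_i=a_0+\cO(\eps)=H+\cO(\theta),\qquad d_i=\cO(\eps),\qquad i\le j+1 .
\]
The same equations then give $w_{j+1}\le C\theta w_j$. For small $\theta_0$ the induction closes, and $w_q\le\bar w(C\theta)^q$. Finally, $f_0=\cO(\theta)$ on $T_0$, and Eqs.~\eqref{frec} and~\eqref{cau2} give the bound on $f_q$.
\end{PROOF}

We use two values of $\theta$. The value $\theta=(q+1)\eps$ gives
\begin{equation}\label{fsmall}
 |f_q|\le(C(q+1)\eps)^{q+1}\qquad\mbox{for }y\in K_{3\delta},\ \zeta=0 .
\end{equation}
The value $\theta=\theta_0$, with Cauchy's estimate, gives
\begin{equation}\label{der}
 |D_\zeta a_q|+|D_\zeta X_q|+|D_\zeta^2f_q|\le C^{q+1}\qquad\mbox{for }y\in K_{3\delta},\ |\zeta|\le\tfrac12\theta_0^{q+1}.
\end{equation}

Part (b) of the theorem now follows. A solution on $\Me$ that starts over $K$ stays over $K_\delta$ for a time $\gamma_2/\eps$, with $\gamma_2>0$. By \eqref{ref} and~\eqref{small}, during this time it lies in the tube with $\theta=(q+1)\eps$. By Eq.~\eqref{Xid}, the slope $X_q$ satisfies Eq.~\eqref{ric} along it with defect $\cO(|c_q|)$. Lemma~\ref{l-stab}(b) bounds the error by $C\eps(C(q+1)\eps)^q$ plus an exponentially small term. The latter is absorbed by means of~\eqref{small}, and $(q+1)^q\le e^qq!$.

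\subsection{The Transverse Derivative}

Define the $n\times n$ matrices $Z_j(y)=D_\zeta f_j|_{\zeta=0}-H(y)$. Their norms may grow like $k^j$. The next lemma shows that the growth is only $k^{j/2}$ in a suitable norm.

\begin{LEMMA}\label{l-Z}
Let $p=\lfloor q/2\rfloor$ and $\chi=k^{q/2}$, and suppose that $(q+1)\eps\chi\le\gamma$. Then
\[
 |H^pZ_qH^{-p}|\le C(q+1)\eps\chi\qquad\mbox{on }K.
\]
\end{LEMMA}

\begin{PROOF}
For $j<q$, differentiate Eq.~\eqref{frec} with respect to $\zeta$ at $\zeta=0$. With $V_j=H+Z_j$, we find
\begin{align*}
 a_jV_{j+1}={}&V_jD_\zeta g_\perp+\eps g_1\cdot\nabla_yV_j\\
 &+\eps(D_yf_j)D_zg_1+(D_\zeta^2f_j)\varrho-(D_\zeta a_j)f_{j+1}.
\end{align*}
On $K_{2\delta}$, the three terms in the second line are $\cO(\eps)$ uniformly in $j$, by \eqref{ref}, \eqref{small}, \eqref{fsmall}, and~\eqref{der}. Here we use that $(C(j+2)\eps)^{j+2}=\cO(\eps)$ when $\gamma$ is small. Both $a_j$ and $D_\zeta g_\perp$ equal $H+\cO(\eps)$. Hence $Z_0=\cO(\eps)$ and
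\begin{equation}\label{Zrec}
 Z_{j+1}=(I+\cO(\eps))H^{-1}\bigl[Z_jH(I+\cO(\eps))+\eps g_1\cdot\nabla_yZ_j\bigr]+\cO(\eps),
\end{equation}
where each $\cO(\eps)$ is a holomorphic matrix function on $K_{2\delta}$.

Put $\alpha_j=p-q+j$ and $\hat Z_j=H^{\alpha_j}Z_jH^{-\alpha_j}$. This substitution turns the leading part $Z\mapsto H^{-1}ZH$ of Eq.~\eqref{Zrec} into the identity. Since $|\alpha_j|\le(q+1)/2$, conjugation by $H^{\alpha_j}$ increases norms at most by a factor $C\chi$, by~\eqref{conj}. For a partial derivative $\partial$ and $\alpha=\alpha_j$,
\[
 H^\alpha(\partial Z_j)H^{-\alpha}=\partial\hat Z_j-[\Gamma,\hat Z_j],\qquad\Gamma=(\partial H^\alpha)H^{-\alpha}.
\]
If $H$ is a multiple of the identity, the commutator vanishes. Otherwise $k>1$. For $\alpha>0$ we then have $\Gamma=\sum_{i=0}^{\alpha-1}H^i(\partial H)H^{-i-1}=\cO(\chi)$, and the same argument, applied to $H^{-1}$, covers $\alpha<0$. Since $\eps\chi\le1$, it follows that
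\[
 \hat Z_{j+1}=(I+\eps\chi\,\mathcal K_j)\hat Z_j+\cO(\eps\chi),\qquad\hat Z_0=\cO(\eps\chi),
\]
where the $\mathcal K_j$ are first-order linear differential operators with uniformly bounded holomorphic coefficients on $K_{2\delta}$.

A product of $i$ such operators has norm at most $(Ci)^i$ from $K_{2\delta}$ to $K$, by Cauchy's estimate with a loss of $\delta/i$ at each step. Expanding the products and using $\binom qi\le(eq/i)^i$, we obtain on $K$
\[
 |\hat Z_q|\le C(q+1)\eps\chi\sum_{i=0}^q\binom qi(Ci\eps\chi)^i
 \le C(q+1)\eps\chi\sum_{i\ge0}(Ce\gamma)^i .
\]
The series converges for small $\gamma$, and $\alpha_q=p$.
\end{PROOF}

\subsection{The Induction on $q$}

Fix $y\in K$, and put
\[
 e_q=\psi_q-\phi,\qquad n_q=|H^{\lfloor q/2\rfloor}e_q|,\qquad m_q=(q+1)\eps k^{q/2}.
\]
We claim that, for a large constant $C_2$ and for $m_q\le\gamma$,
\begin{equation}\label{claim}
 n_q\le\pi_q:=\prod_{j=0}^qC_2m_j .
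\end{equation}
The constant $C_2$ is chosen first and $\gamma$ afterward. The claim holds for $q=0$, because $e_0=\cO(\eps)$. Since $|e_j|\le C^{j+1}n_j$, the claim for an index $j$ implies $|e_j|\le\frac12\theta_0^{j+2}$ when $\gamma$ is small.

Assume the claim for $q-1$. Then the point $(y,\psi_{q-1})$ lies in the region of~\eqref{der}, and $B^1_{(q)}$ has the form~\eqref{form} there. Thus $\psi_q=h_0+\cO(\eps)$ exists, and Eq.~\eqref{cond} reads
\[
 0=f_q|_{\zeta=e_{q-1}}+(H+\cO(\eps))(e_q-e_{q-1}).
\]
By Taylor's formula and~\eqref{der},
\[
 (H+\cO(\eps))e_q=-(Z_q+\cO(\eps))e_{q-1}-f_q|_{\zeta=0}+\cO(C^{q+1}|e_{q-1}|^2).
\]
Multiply by $H^p$, with $p=\lfloor q/2\rfloor$. After conjugation by $H^p$, the $\cO(\eps)$ matrices are $\cO(\eps k^{q/2})$, hence small. Lemma~\ref{l-Z} and~\eqref{fsmall} give
\begin{equation}\label{nrec}
 n_q\le C_1m_qn_{q-1}+(C_1(q+1)\eps)^{q+1}+C_1^{q+1}|e_{q-1}|\,n_{q-1},
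\end{equation}
with $C_1$ independent of $C_2$.

In the last term, $C_1^{q+1}|e_{q-1}|\le C_3\eps\le C_3m_q$, with $C_3$ independent of $C_2$. For $q=1$ this holds because $e_0=\cO(\eps)$. For $q\ge2$ it follows from $|e_{q-1}|\le C^qC_2\eps(C_2\gamma)^{q-1}$ when $\gamma$ is small. The middle term in~\eqref{nrec} is at most $(eC_1/C_2)^{q+1}\pi_q$. Thus~\eqref{claim} holds if $C_2\ge(1+e)C_1+C_3$.

Now $\pi_q=C_2^{q+1}(q+1)!\,k^{q(q+1)/4}\eps^{q+1}$. Together with \eqref{ref} and~\eqref{small}, this gives the required bound on $E_q^{\mathcal M}$. By~\eqref{der},
\[
 |X_q(y,\psi_q)-X_q(y,h_\eps)|\le C^{q+1}E_q^{\mathcal M},
\]
so part (b) gives the bound on $E_q^{\mathcal F}$. This proves Theorem~\ref{t-up}.

\section{Examples}\label{s-ex}

\subsection{Two Fast Variables: Proof of Theorem~\ref{t-low}}\label{ss-two}

Let
\[
 M=\begin{pmatrix}1&0\\0&\kappa\end{pmatrix},\quad
 S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
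 v=\begin{pmatrix}1\\0\end{pmatrix},\quad
 \xi=e^{-y_1S}(z-y_1v),
\]
and consider the system
\begin{equation}\label{ex}
 y_1'=\eps,\qquad y_2'=\eps\xi_1\xi_2,\qquad y_3'=\eps\xi_1,\qquad
 z'=-e^{y_1S}M\xi+\eps v .
\end{equation}
Here $H=-e^{y_1S}Me^{-y_1S}$ and $\xi'=-(M+\eps S)\xi$. The set $\xi=0$ is a slow manifold. Integrating the equations shows that the first two rows of $X_\eps$ vanish and that the third is $-\eps v^T(M+\eps S)^{-1}e^{-y_1S}$. By Lemma~\ref{l-comp}, any other choice of $h_\eps$ and $X_\eps$ differs from this one by an exponentially small amount on $K$, which does not affect the bounds below.

\smallskip\noindent\textbf{Step 1.} We simplify the iteration.
By induction in Eq.~\eqref{blocks}, only the first columns of $b_j$ and $d_j$ can be nonzero, and the first rows of $c_j$ and $d_j$ vanish. Hence $Uc$, $Ud$, $UL$, $b^+L$, and $d^+L$ all vanish. Equations \eqref{blocks} and~\eqref{AB} then give, for all $(y,z)$,
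\begin{equation}\label{simp}
 a_j=H,\qquad L_{j+1}=-(\cD L_j)H^{-1},\qquad X_q=\sum_{j<q}L_j ,
\end{equation}
and the last two columns of $B^1_{(q)}$ form the identity matrix. Since $g_2$ is affine in $z$, and the only other component of $g$ that enters $B^1_{(q)}g$ is the constant $\eps$, the CSP condition~\eqref{cond} is exactly
\begin{equation}\label{excond}
 f_q(y,\psi_{q-1})+H(\psi_q-\psi_{q-1})=0 .
\end{equation}
By Eq.~\eqref{frec}, we have $f_q=e^{y_1S}V_q\xi$ for $q\ge1$, with constant matrices
\[
 V_0=-M,\qquad V_{q+1}=M^{-1}\bigl(V_q(M+\eps S)-\eps SV_q\bigr).
\]
Put $Z_q=V_q+M$, and let $\xi^{(q)}$ be the value of $\xi$ on the CSP manifold of order $q$. Equation~\eqref{excond} becomes
\begin{equation}\label{xirec}
 \xi^{(q)}=M^{-1}Z_q\,\xi^{(q-1)},\qquad\xi^{(0)}=\eps M^{-1}e^{-y_1S}v .
\end{equation}

\smallskip\noindent\textbf{Step 2.} We estimate the error of the manifold.
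Let $\omega_1,\omega_2$ be orthonormal eigenvectors of the symmetric matrix $M+\eps S$, chosen $\cO(\eps)$-close to the coordinate vectors. Their eigenvalues $\nu_1,\nu_2$ solve $(\nu-1)(\nu-\kappa)=\eps^2$, so $\nu_2\ge\kappa$. We have
\[
 V_{q+1}\omega_i=P_iV_q\omega_i,\qquad P_i=M^{-1}(\nu_iI-\eps S).
\]
Since $P_i\omega_i=\omega_i$, the eigenvalues of $P_i$ are $1$ and $\mu_i=\det P_i=((1+\kappa)\nu_i-\kappa)/\kappa$. Thus $\mu_1=\kappa^{-1}+\cO(\eps^2)$ and $\kappa\le\mu_2=\kappa+\cO(\eps^2)$. The Cayley--Hamilton theorem gives $P_i(P_i-I)=\mu_i(P_i-I)$, and therefore
\begin{equation}\label{Zq}
 Z_q\omega_i=\Bigl(\sum_{j<q}\mu_i^j\Bigr)Z_1\omega_i,\qquad
 Z_1=\eps(\kappa-1)\begin{pmatrix}0&1\\-\kappa^{-1}&0\end{pmatrix}.
\end{equation}
It follows that $\det(M^{-1}Z_q)\ge\eps^2(\kappa-1)^2\kappa^{q-3}$ for every $q\ge1$. The norm of a $2\times2$ matrix is at least the square root of the modulus of its determinant, so
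\[
 |M^{-1}Z_q\cdots M^{-1}Z_1|\ge(\gamma\eps)^q\kappa^{q^2/4}.
\]
The vectors $M^{-1}e^{-y_1S}v$ for $y_1=0$ and $y_1=1$ are linearly independent. By Eq.~\eqref{xirec}, at one of these two points
\[
 |\xi^{(q)}|\ge\gamma^{q+1}\kappa^{q^2/4}\eps^{q+1}.
\]
This proves the bound on $E_q^{\mathcal M}$.

\smallskip\noindent\textbf{Step 3.} We estimate the error of the fibers.
For $q=0$, the third row of $X_\eps$ shows that $E_0^{\mathcal F}\ge\gamma\eps$. Let $q\ge1$. By Eq.~\eqref{simp}, the second row of $L_j$ is $\xi^TN_je^{-y_1S}$, where
\[
 N_0=-\eps SM^{-1},\qquad N_{j+1}=-\bigl((M+\eps S)N_j+\eps N_jS\bigr)M^{-1}.
\]
Hence $\omega_i^TN_{j+1}=-\omega_i^TN_jT_i$, with $T_i=(\nu_iI+\eps S)M^{-1}$. The matrix $T_i^T$ is conjugate to $P_i$ by $\mathrm{diag}(1,-1)$, so its eigenvalues are also $1$ and $\mu_i$.

Up to $\cO(\eps)$, we have $T_1=\mathrm{diag}(1,\kappa^{-1})$ and $T_2=\mathrm{diag}(\kappa,1)$. To the same accuracy, the rows $\omega_i^TSM^{-1}$ are $r_1=(0,\kappa^{-1})$ and $r_2=(1,0)$. Thus $\omega_i^TSM^{-1}$ is the sum of a left eigenvector $r_i+\cO(\eps)$ of $T_i$ for the eigenvalue $\mu_i$ and an $\cO(\eps)$ left eigenvector for the eigenvalue $1$. The sums $s_i=\sum_{j<q}(-\mu_i)^j$ satisfy $|s_i|\ge|1-\mu_i|/(1+\mu_i)\ge\gamma$, while $\sum_{j<q}(-1)^j$ is $0$ or $1$. Consequently,
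\[
 \omega_i^T\sum_{j<q}N_j=-\eps s_i\,(r_i+\cO(\eps)),\qquad i=1,2,
\]
uniformly in $q$. The smallest singular value of $\sum_{j<q}N_j$ is therefore at least $\gamma\eps$. Since the second row of $X_\eps$ vanishes, the error of the fiber is at least $\gamma\eps|\xi^{(q)}|$. This proves Theorem~\ref{t-low}.

\medskip\noindent\textbf{Remark 6.1.}
One might replace Eq.~\eqref{cond} by the fully implicit condition $f_q(y,z)=0$. In this example, that condition reads $V_q\xi=0$, and it degenerates at the same threshold. Put $\eps=x\kappa^{1-q/2}$, with $x>0$ fixed, and let $q\to\infty$. Since $\omega_2=(\eps/(\kappa-1),1)^T+\cO(\eps^2)$, Eq.~\eqref{Zq} gives
\[
 \mathrm{tr}(M^{-1}Z_q)\to(\kappa+1)x^2,\qquad\det(M^{-1}Z_q)\to\kappa x^2,
\]
so $\det V_q\to\kappa(1-x^2)$. For each large $q$, therefore, $V_q$ is singular at some $\eps<2\kappa^{1-q/2}$. Now delete $y_2$ and $y_3$, and replace $\eps$ by $\eps y_4$, where $y_4\in[0,1]$ is a slow variable with $y_4'=0$. For small $\eps$ and every $q$ with $2\kappa^{1-q/2}\le\eps$, the set $f_q=0$ contains a whole line over some point, so it is not a graph.

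\subsection{One Fast Variable: Optimality in Theorem~\ref{t-res}}\label{ss-one}

Consider
\[
 y_1'=\eps,\qquad y_2'=\eps F(y_1)z,\qquad z'=-z,\qquad F(y_1)=1/y_1 .
\]
Take $K=\{(1,0)\}$, $\Omega=\{|y_1-1|<\rho,\ |y_2|<1\}$ with $\rho<1$, and $\ell=1$. Then $R_K=\rho$. The slow manifold is $z=0$, and the nonzero entry of $X_\eps$ is $-\eps\int_0^\infty e^{-t}F(y_1+\eps t)\,dt$.

Both algorithms give $a_j=-1$, $b_j=0$, $\psi_j=0$, and $L_{j+1}=\eps\partial_{y_1}L_j$. The nonzero entry of $X_q$ is thus $-\sum_{j<q}\eps^{j+1}F^{(j)}(y_1)$. Integrating by parts $q$ times, we find
\begin{align*}
 E_q^{\mathcal F}=\widetilde E_q^{\mathcal F}
 &=\eps^{q+1}\Bigl|\int_0^\infty e^{-t}F^{(q)}(1+\eps t)\,dt\Bigr|\\
 &=q!\,\eps^{q+1}\int_0^\infty\frac{e^{-t}\,dt}{(1+\eps t)^{q+1}}
 \ \ge\ \frac{q!\,\eps^{q+1}}{1+(q+1)\eps}.
\end{align*}
For $\eps\le1$, the last expression is at least $\frac13\eps e^{-1/\eps}$ for every $q$. To see this, use $j!\,\eps^j\ge e^{-1/\eps}$, with $j=q$ if $(q+1)\eps\le2$ and with $j=q-1$ otherwise. Taking $\rho>1/\vartheta$ completes the proof of Theorem~\ref{t-res}. The example also shows that the factor $q!$ in Theorem~\ref{t-up} is needed when $k=1$.

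\subsection{The Michaelis--Menten--Henri Model}

The enzyme model of \cite[Section~5]{ZKK2}, with its parameters renamed $\alpha>\beta>0$, is
\[
 y'=\eps(-y+(y+\alpha-\beta)z),\qquad z'=y-(y+\alpha)z .
\]
Let $K\subset(0,\infty)$ be compact. Since $n=1$, the CSP method is exponentially accurate, by Corollary~\ref{c-best}. For the restricted algorithm, we can give an explicit exponent. We have $H=-(y+\alpha)$ and $G=-\beta y/(y+\alpha)$. With $\ell=|H|$, the metric is $|d\Theta|$, where
\[
 \Theta(y)=\beta^{-1}\bigl(\tfrac12y^2+2\alpha y+\alpha^2\log y\bigr).
\]
The points $0$ and $\infty$ are at infinite distance from $K$. Along a path from $K$ to the negative axis, $\mathrm{Im}\,\Theta$ changes by an odd multiple of $\pi\alpha^2/\beta$. Take for $\Omega$ a large disc with a thin neighborhood of $(-\infty,-\alpha]$ removed. Theorem~\ref{t-res} then gives
\[
 \widetilde E_{\lfloor r/\eps\rfloor}\le Ce^{-r/\eps}\qquad\mbox{for every }0<r<\pi\alpha^2/\beta .
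\]

\section{Discussion}\label{s-disc}

The order of accuracy does not distinguish the CSP algorithm from its restricted version, since both gain one power of $\eps$ at each iteration. The uniform estimates do. When the fast eigenvalues have different moduli, the CSP algorithm can cease to improve after about $2\log(1/\eps)/\log\kappa$ iterations. The restricted algorithm reaches exponential accuracy after about $R_K/\eps$ iterations, whatever the spread.

Some hypothesis on the growth of the derivatives of $g$ is necessary for bounds of this kind. If $F$ in Section~\ref{ss-one} is merely smooth and compactly supported, the leading coefficient of the error is $|F^{(q)}(1)|$, and by Borel's theorem this sequence is arbitrary.

Our lower bounds are worst-case statements, and a particular system may behave better. Two questions about the unmodified algorithm remain open. For $n=1$, we have not determined the best exponent $\gamma$ in Corollary~\ref{c-best}. For $\kappa=1$ with $H$ not a multiple of the identity, as happens for one complex-conjugate pair of fast eigenvalues, Theorem~\ref{t-up} gives the accuracy $\exp(-C\log^2(1/\eps))$ for every $C$, but we do not know the true rate.

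\appendix
\section{Proof of Lemma~\ref{l-stab}}

Schur's triangular form gives $|e^{tH(y)}|\le C(1+t)^{n-1}e^{-\ell(y)t}$ for real $y\in\overline\Omega$ and $t\ge0$. Fix $t_0$ so large that this bound, at $t=t_0$, is at most $\frac12e^{-(1-\eta)\ell(y)t_0}$ for all such $y$. On a time interval of length $t_0$, the point $y(t)$ moves by $\cO(\eps)$. The propagator of $H(y(t))+\cO(\eps)$ over this interval is therefore $e^{t_0H}+\cO(\eps)$, and $s$ increases by $\ell t_0+o(1)$. Concatenating such intervals, we see that for small $\eps$ the propagator $\Phi$ satisfies
\[
 |\Phi(t,t')|\le Ce^{-(1-\eta)(s(t)-s(t'))},\qquad t\ge t'.
\]
Part (a) follows by variation of constants.

For part (b), put $\Delta=X-X_\eps$. By Eq.~\eqref{ric},
\[
 \Delta'=(\eps D_yg_1-XD_yg_2)\Delta-\Delta\bigl(D_zg_2+(D_yg_2)X_\eps\bigr)+\varrho .
\]
The coefficient on the left of $\Delta$ is $\cO(\eps)$, so its propagator $\Psi$ is bounded in both time directions on $[0,T]$. The coefficient on the right is $H+\cO(\eps)$; let $\Phi$ be its propagator. Between jumps, the derivative of $\Psi(0,t)\Delta(t)\Phi(t,0)$ is $\Psi(0,t)\varrho(t)\Phi(t,0)$. Integrating from $0$ to $T$, adding the jumps, and using $\Delta(T)=\cO(\eps)$ gives the result.

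\begin{thebibliography}{99}

\bibitem{B}
M.~V.~Berry, Quantum phase corrections from adiabatic iteration,
{\it Proc.\ R.\ Soc.\ Lond.\ A} \textbf{414} (1987) 31--46

\bibitem{BT}
V.~Betz and S.~Teufel, Precise coupling terms in adiabatic quantum evolution: The generic case,
{\it Comm.\ Math.\ Phys.}\ \textbf{260} (2005) 481--509; arXiv: math-ph/0411083

\bibitem{F}
N.~Fenichel, Geometric singular perturbation theory for ordinary differential equations,
{\it J.~Diff.\ Eq.}\ \textbf{31} (1979) 53--98

\bibitem{Fr}
S.~J.~Fraser, The steady state and equilibrium approximations: A geometrical picture,
{\it J.~Chem.\ Phys.}\ \textbf{88} (1988) 4732--4738

\bibitem{GV}
D.~A.~Goussis and M.~Valorani, An efficient iterative algorithm for the approximation of the fast and slow dynamics of stiff systems,
{\it J.~Comput.\ Phys.}\ \textbf{214} (2006) 316--346

\bibitem{J}
C.~K.~R.~T.~Jones, Geometric singular perturbation theory, in: \textsl{Dynamical Systems},
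Lecture Notes in Mathematics \textbf{1609}, Springer-Verlag, Berlin, 1995, pp.~44--118

\bibitem{KKZ}
H.~G.~Kaper, T.~J.~Kaper, and A.~Zagaris, Geometry of the computational singular perturbation method,
{\it Math.\ Model.\ Nat.\ Phenom.}\ \textbf{10} (2015) 16--30

\bibitem{KBS}
K.~U.~Kristiansen, M.~Br{\o}ns, and J.~Starke, An iterative method for the approximation of fibers in slow-fast systems,
{\it SIAM J.~Appl.\ Dyn.\ Syst.}\ \textbf{13} (2014) 861--900; arXiv: 1208.6420

\bibitem{KW}
K.~U.~Kristiansen and C.~Wulff, Exponential estimates of symplectic slow manifolds,
{\it J.~Diff.\ Eq.}\ \textbf{261} (2016) 56--101; arXiv: 1208.4219

\bibitem{L}
S.~H.~Lam, Using CSP to understand complex chemical kinetics,
{\it Combust.\ Sci.\ Tech.}\ \textbf{89} (1993) 375--404

\bibitem{LG}
S.~H.~Lam and D.~A.~Goussis, The CSP method for simplifying kinetics,
{\it Internat.\ J.~Chem.\ Kin.}\ \textbf{26} (1994) 461--486

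\bibitem{LW}
I.~Lizarraga and M.~Wechselberger, Computational singular perturbation method for nonstandard slow-fast systems,
{\it SIAM J.~Appl.\ Dyn.\ Syst.}\ \textbf{19} (2020) 994--1028; arXiv: 1906.06049

\bibitem{N}
A.~I.~Neishtadt, Persistence of stability loss for dynamical bifurcations~I,
{\it Differential Equations} \textbf{23} (1987) 1385--1391

\bibitem{ZKK1}
A.~Zagaris, H.~G.~Kaper, and T.~J.~Kaper, Analysis of the Computational Singular Perturbation reduction method for chemical kinetics,
{\it J.~Nonlin.\ Sci.}\ \textbf{14} (2004) 59--91; arXiv: math/0305355

\bibitem{ZKK2}
A.~Zagaris, H.~G.~Kaper, and T.~J.~Kaper, Fast and slow dynamics for the Computational Singular Perturbation method,
{\it Multiscale Model.\ Simul.}\ \textbf{2} (2004) 613--638; arXiv: math/0401206

\bibitem{ZKK3}
A.~Zagaris, H.~G.~Kaper, and T.~J.~Kaper, Two perspectives on reduction of ordinary differential equations,
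{\it Math.\ Nachr.}\ \textbf{278} (2005) 1629--1642

\end{thebibliography}
\end{document}
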